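\documentclass[a4paper]{amsart}
\usepackage[centering]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pc}{\mathcal P}
\newcommand{\W}{\mathcal W}
\newcommand{\X}{\mathcal X}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Cc}{\mathcal C}
\newcommand{\law}{\mathcal L}
\newcommand{\MC}{\mathrm{MC}}
\newcommand{\cpl}{\mathrm{Cpl}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
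\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[A quantitative Brenier theorem on iterated Wasserstein spaces]{A Quantitative Brenier Theorem on $(\Pc_2(\ldots\Pc_2(H)\ldots),\W_2)$ and its Optimal Modulus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Beiglb\"ock, Pammer and Schrott showed that the iterated Wasserstein space $\Pc_2^N(H)$ carries a full-support probability from which every quadratic transport problem has a unique solution, given by a map. We construct such a probability for which the conclusion is also quantitative. Uniformly over targets that live over a compact set $K\subseteq H$, almost optimal couplings are close to the optimal map, and close targets have close optimal maps. If $K$ is a ball in $\R^d$, $d\neq2$, and $N\ge2$, the modulus is $(\log\cdots\log\frac1\delta)^{-1/d}$ with $N-1$ logarithms. If $K\subseteq\ell_2$ is a Sobolev ellipsoid of order $s$ and $N\ge 1$, it is $(\log\cdots\log\frac1\delta)^{-s}$ with $N$ logarithms. We prove that no source measure improves these moduli by more than a constant factor. For $d=2$ the bounds match up to a power of the next iterated logarithm. On $\Pc_2(\R^d)$ the best modulus is of H\"older type, with exponent of order $1/d$.

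\medskip
\noindent\emph{keywords: optimal transport for random measures, Brenier's theorem, quantitative stability, Lions lift, Gaussian width.}
\end{abstract}

\maketitle

\section{Introduction}

For a Polish metric space $\X$, let $\Pc_2(\X)$ be the space of probabilities with finite second moment, equipped with the quadratic Wasserstein distance $\W_2$. A measure $P\in\Pc_2(\X)$ is \emph{transport regular} if for each $Q\in\Pc_2(\X)$ the set $\cpl(P,Q)$ of couplings contains exactly one optimizer, and this optimizer is induced by a map $T_Q$. By Brenier's theorem \cite{Br91}, absolutely continuous measures on $\R^d$ have this property.

Starting from a separable Hilbert space, put $\Pc_2^0(H)=H$ and $\Pc_2^{N+1}(H)=\Pc_2(\Pc_2^N(H))$. The main theorem of Beiglb\"ock--Pammer--Schrott \cite[Theorem 1.1]{BPS} provides a transport regular probability with full support on $\Pc_2^N(H)$. It is transport regular \emph{of all orders}: almost every point is itself a transport regular measure, and so on down to $H$. The theorem gives no estimate for the distance of an almost optimal coupling from $T_Q$, or for the dependence of $T_Q$ on $Q$. We strengthen it by such estimates and determine how good they can be.

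As usual in stability theory, the estimates are uniform over targets that live over a compact set $K\subseteq H$, that is, over probabilities on $\Pc_2^N(K)$. Mere boundedness of $K$ is not enough, see Remark~\ref{rem:ball}. We work in one of two settings:
\begin{itemize}
\item[(F)] $H=\R^d$ and $K$ is the closed unit ball;
\item[(E)] $H=\ell_2$ and $K=\{x:\sum_{n\ge1}n^{2s}x_n^2\le1\}$ for some $s>0$.
\end{itemize}
Dilating the target dilates the optimal map, so multiples of $K$ are covered as well. Write $L_1(\delta)=\log(1/\delta)$ and $L_{n+1}=\log L_n$. For small $\delta>0$ set
\[
\omega(\delta):=\begin{cases}
L_N(\delta)^{-s}&\text{in (E), }N\ge1,\\
L_{N-1}(\delta)^{-1/d}&\text{in (F), }N\ge2,\ d\ne2,\\
L_{N-1}(\delta)^{-1/2}L_N(\delta)^{3/2}&\text{in (F), }N\ge2,\ d=2,\\
\delta^{c_0/d}&\text{in (F), }N=1,
\end{cases}
\]
where $c_0>0$ is an absolute constant.

\begin{theorem}[Quantitative Monge solutions]\label{thm:main}
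Let $N\ge1$. There is $\Lambda\in\Pc_2(\Pc_2^N(H))$ which has full support, is transport regular of all orders, and satisfies the following for some $C,\delta_0>0$. Let $0<\delta\le\delta_0$ and let $Q,Q'$ be probabilities on $\Pc_2^N(K)$.
\begin{enumerate}
\item If $\Pi\in\cpl(\Lambda,Q)$ and $\int\W_2^2\,d\Pi\le\W_2^2(\Lambda,Q)+\delta$, then
\[
\Big(\int\W_2^2(T_Q(\mu),\nu)\,d\Pi(\mu,\nu)\Big)^{1/2}\le C\omega(\delta).
\]
\item If $\W_2(Q,Q')\le\delta$, then
\[
\Big(\int\W_2^2(T_Q(\mu),T_{Q'}(\mu))\,d\Lambda(\mu)\Big)^{1/2}\le C\omega(\delta).
\]
\end{enumerate}
\end{theorem}

Transport regularity refers here to all targets with finite second moment, so Theorem~\ref{thm:main} contains \cite[Theorem 1.1]{BPS}. The iterated logarithms cannot be avoided by a different choice of source measure.

\begin{theorem}[Optimality]\label{thm:lower}
Let $N\geq 1$ and let $P\in\Pc_2(\Pc_2^N(H))$ be any transport regular measure. There is $c>0$ such that for every sufficiently small $\delta>0$ one finds two-point measures $Q,Q'$ on $\Pc_2^N(K)$ with $\W_2(Q,Q')\le\delta$ and
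\[
\Big(\int\W_2^2(T_Q(\mu),T_{Q'}(\mu))\,dP(\mu)\Big)^{1/2}\ge c\cdot\begin{cases}
L_N(\delta)^{-s}&\text{in \textup{(E)}, }N\ge1,\\
L_{N-1}(\delta)^{-1/d}&\text{in \textup{(F)}, }N\ge2,\\
\delta^{2/(d+2)}&\text{in \textup{(F)}, }N=1.
\end{cases}
\]
\end{theorem}

Assertion (2) of Theorem~\ref{thm:main} is a consequence of (1), see Lemma~\ref{lem:reduction}. Hence both are optimal up to a constant factor in (E) for all $N\ge1$, and in (F) for all $N\ge2$ and $d\ne2$. Two points remain open. For $d=2$ we do not know whether the factor $L_N^{3/2}$ can be removed. On $\Pc_2(\R^d)$ we find the order $1/d$ of the best H\"older exponent, but not its value.

\begin{corollary}\label{cor:dense}
The transport regular measures which satisfy \textup{(1)} and \textup{(2)} for some $C,\delta_0$ are dense in $\Pc_2(\Pc_2^N(H))$. A transport regular measure on $\Pc_2^N(\R^d)$, $N\ge1$, satisfying \textup{(2)} with a H\"older modulus exists if and only if $N=1$.
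\end{corollary}

\subsection{Construction of $\Lambda$ through digit expansions}

As in \cite{BPS}, we obtain measures on $\Pc_2^N(H)$ as adapted laws of functions of $N+1$ variables, one for each level. In place of the Wiener sheet used there, we take a lacunary series. Each variable is a sequence of independent digits, and each new digit causes a displacement much smaller than all earlier ones.

The digits read so far determine a set of approximate subgradients of a given dual potential. By monotonicity, the next digit splits this set into almost disjoint parts. If the parts are small, then almost optimal partners are nearly functions of finitely many digits, so they lie close to a fixed finite-dimensional space. The digits of the next level only have to split along that space. Each level therefore costs one exponential.

The exponent $1/d$ requires that the second level reach precision $\eps$ with $O(\eps^{-d})$ bits. We achieve this with two devices. A self-similar configuration in general position prevents the parts at the innermost level from becoming long and thin. Gaussian directions then contract the diameters at the higher levels with a bounded number of bits per direction.

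\subsection{Related literature}

The Monge problem between laws of random measures was first solved by Emami--Pass \cite{EmPa}, over compact manifolds and under hypotheses on a reference measure. Over Hilbert spaces, full-support transport regular laws were constructed by Pinzi--Savar\'e \cite{PiSa} for $N=1$ and in \cite{BPS} for all $N$. Pinzi \cite{Pi} treats $N=1$ over strictly convex Banach spaces with exponent $p>1$. These results are qualitative. From \cite{BPS} we take the adapted lift and the level-by-level criterion for transport regularity. We include short proofs of the forms we need.

On $\R^d$, H\"older stability of Brenier maps was established by Berman \cite{Be} and Delalande--M\'erigot \cite{DeMe}, among others. The sharp exponent $1/3$ for uniform sources on convex bodies is due to \cite{Op}. See \cite{Ru,WW2} for log-concave sources and \cite{HaZh} for metric measure spaces. Deriving stability from the duality gap is a well-known approach, see \cite{Gi} and, for recent work, \cite{Fo,WW1}. Integral bounds for diameters of subdifferentials were used by Carlier--Delalande--M\'erigot \cite{CDM}. We are not aware of earlier uniform estimates of this type on $\Pc_2^N(H)$ for any $N\ge1$.

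Widely separated scales turn optimal transport into successive splitting, as in the Knothe limit of \cite{CGS}. The use of random directions goes back to Kashin \cite{Ka}. The exponential size of Wasserstein spaces, which drives the lower bound, was studied by Kloeckner \cite{Kl}. Its statistical consequences for random measures are examined in \cite{CaLa}.

\subsection{Organization of the paper}

Section~\ref{sec:lift} reduces the estimates in Theorem~\ref{thm:main} to a bound for approximate subdifferentials. Section~\ref{sec:split} contains the splitting lemmas. Section~\ref{sec:constr} constructs $\Lambda$ and proves Theorem~\ref{thm:main}. Section~\ref{sec:lower} proves Theorem~\ref{thm:lower} and Corollary~\ref{cor:dense}.

\section{Approximate subdifferentials and the adapted lift}\label{sec:lift}

\subsection{The lift}
We number the levels from the inside out. Write $\X_j=\Pc_2^j(H)$. Given standard atomless probability spaces $(\Omega_j,\lambda_j)$, set
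\[
\Hc_0=H,\qquad\Hc_{j+1}=L_2(\Omega_j;\Hc_j).
\]
Elements of $\Hc_j$ are $H$-valued functions of $(u_{j-1},\dots,u_0)$. The adapted law $\law:\Hc_j\to\X_j$ is the identity for $j=0$. For $Z\in\Hc_{j+1}$, $\law Z$ is the law of $u\mapsto\law(Z(u))$. With $|\mu|:=\W_2(\mu,\law0)$ we have $|\law Z|=\|Z\|$. The maximal covariance
\[
\MC(\mu,\nu):=\tfrac12\big(|\mu|^2+|\nu|^2-\W_2^2(\mu,\nu)\big)
\]
is the inner product on $\X_0$, and on higher levels it satisfies $\MC(P,Q)=\max_{\Pi\in\cpl(P,Q)}\int\MC\,d\Pi$. The following is known from \cite[Section 6]{BPS}.

\begin{lemma}\label{lem:lift}
For $Z\in\Hc_j$ and $\nu\in\X_j$ we have $\W_2(\law Z,\nu)=\inf\{\|Z-Y\|:\law Y=\nu\}$. Equivalently,
\begin{equation}\label{eq:MCsup}
\MC(\law Z,\nu)=\sup\{\la Z,Y\ra:\law Y=\nu\}.
\end{equation}
In particular $\MC(\cdot,\nu)$ is $|\nu|$-Lipschitz.
\end{lemma}

\begin{proof}
The case $j=0$ is trivial. Assume the claim for $j$ and let $Z,Y\in\Hc_{j+1}$. The joint law of $\law(Z(u))$ and $\law(Y(u))$ is a coupling, so $\W_2(\law Z,\law Y)\le\|Z-Y\|$.

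Given $\nu$ and $\eps>0$, choose a finitely valued $Z'$ and a finitely supported $\nu'$ within distance $\eps$ of $Z$ and $\nu$. Subdivide the level sets of $Z'$ according to an optimal coupling of $\law Z'$ and $\nu'$, and use the induction hypothesis on each piece. This gives $Y_1$ with $\law Y_1=\nu'$ and $\|Z-Y_1\|\le\W_2(\law Z,\nu)+4\eps$. Repeat with $(Y_1,\eps/2)$ in place of $(Z,\eps)$, and so on. The resulting sequence is Cauchy. Its limit $Y$ satisfies $\law Y=\nu$ and $\|Z-Y\|\le\W_2(\law Z,\nu)+10\eps$.
\end{proof}

\subsection{Potentials}
A \emph{potential} on $\X_j$ is a proper lsc function $\psi:\X_j\to(-\infty,\infty]$. It is a \emph{$K$-potential} if $\psi=\infty$ off the compact set $\Pc_2^j(K)$. Put $\psi^{\MC}(\mu)=\sup_\nu(\MC(\mu,\nu)-\psi(\nu))$ and define the lsc functions
\begin{align*}
G_\psi(\mu,\nu)&:=\psi^{\MC}(\mu)+\psi(\nu)-\MC(\mu,\nu)\ge0,\\
\overline G_\psi(Z,Y)&:=\psi^{\MC}(\law Z)+\psi(\law Y)-\la Z,Y\ra\ge G_\psi(\law Z,\law Y).
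\end{align*}
We use Kantorovich duality in the following form \cite[Theorem 5.10]{Vi}: for $P,Q\in\Pc_2(\X_j)$ there is a potential $\psi$, called optimal, with $\MC(P,Q)=\int\psi^{\MC}dP+\int\psi\,dQ$. Thus
\begin{equation}\label{eq:gap}
2\int G_\psi\,d\Pi=\int\W_2^2\,d\Pi-\W_2^2(P,Q),\qquad\Pi\in\cpl(P,Q).
\end{equation}
If $Q$ is concentrated on $\Pc_2^j(K)$, then redefining $\psi$ as $\infty$ off this set gives an optimal $K$-potential. For $\eta\ge0$ let
\[
\partial^\psi_\eta(\mu):=\{\nu:G_\psi(\mu,\nu)\le\eta\},\qquad S^\psi_\eta(Z):=\{Y:\overline G_\psi(Z,Y)\le\eta\}.
\]

\begin{lemma}\label{lem:S}
Let $\psi$ be a potential on $\X_j$ and $Z,Z'\in\Hc_j$.
\begin{enumerate}
\item If $Y\in S^\psi_\eta(Z)$ and $Y'\in S^\psi_\eta(Z')$, then $\la Z-Z',Y-Y'\ra\ge-2\eta$.
\end{enumerate}
If $\psi$ is a $K$-potential and $\eta>0$, then moreover:
\begin{enumerate}\setcounter{enumi}{1}
\item $S^\psi_\eta(Z)$ is a nonempty set of $K$-valued functions and is contained in $S^\psi_{\eta+2\|Z-Z'\|}(Z')$.
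\item If $j\ge1$ and $Y\in S^\psi_\eta(Z)$, there is a $K$-potential $\psi'$ on $\X_{j-1}$ with
\[\int\overline G_{\psi'}(Z(u),Y(u))\,d\lambda_{j-1}(u)\le\eta.\]
\end{enumerate}
\end{lemma}

\begin{proof}
The inner product in (1) equals $\overline G_\psi(Z,Y')+\overline G_\psi(Z',Y)-\overline G_\psi(Z,Y)-\overline G_\psi(Z',Y')$. A $K$-potential is bounded below, so $\psi^{\MC}$ is finite and $1$-Lipschitz. Together with \eqref{eq:MCsup} this gives (2). For (3) take $\psi'$ optimal for $(\law Z,\law Y)$. The integral then equals $\MC(\law Z,\law Y)-\la Z,Y\ra$, which is at most $\overline G_\psi(Z,Y)$.
\end{proof}

We say that $P\in\Pc_2(\X_j)$ has \emph{property \textup{(U)}} if for each potential $\psi$ the set $\partial_0^\psi(\mu)$ has at most one element for $P$-a.e.\ $\mu$. The exceptional set is analytic, hence $P$-measurable. By \eqref{eq:gap}, property (U) forces all optimal couplings of $P$ and $Q$ onto one graph, so it implies transport regularity. It passes to countable mixtures and to absolutely continuous measures, as long as second moments stay finite. We further set
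\[
\vartheta_P(\eta)^2:=\sup_{\psi\ K\text{-potential}}\int\big(\diam\partial^\psi_\eta(\mu)\big)^2\,dP(\mu).
\]
The integrand is at most $4$, and it is upper semicontinuous by compactness.

\begin{lemma}\label{lem:reduction}
Let $P\in\Pc_2(\X_N)$ be transport regular, let $Q,Q'$ be probabilities on $\Pc_2^N(K)$ and $0<\delta\le1$.
\begin{enumerate}
\item If $\Pi\in\cpl(P,Q)$ has cost at most $\W_2^2(P,Q)+\delta$, then
\[\int\W_2^2(T_Q(\mu),\nu)\,d\Pi\le\vartheta_P(\sqrt\delta)^2+2\sqrt\delta.\]
\item If $\W_2(Q,Q')\le\delta$, there is $\Pi\in\cpl(P,Q)$ of cost at most $\W_2^2(P,Q)+4(|P|+2)\delta$ with
\[\|\W_2(T_Q,T_{Q'})\|_{L_2(P)}\le\Big(\int\W_2^2(T_Q(\mu),\nu)\,d\Pi\Big)^{1/2}+\delta.\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\psi$ be an optimal $K$-potential. By \eqref{eq:gap}, $T_Q(\mu)\in\partial^\psi_0(\mu)$ a.s.\ and $\Pi(G_\psi>\sqrt\delta)\le\sqrt\delta/2$. The integrand is at most $4$, and where $G_\psi\le\sqrt\delta$ it is at most $(\diam\partial^\psi_{\sqrt\delta}(\mu))^2$.

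(2) By gluing, take random variables $\mu\sim P$ and $\nu\sim Q$ such that $(T_{Q'}(\mu),\nu)$ is optimal for $(Q',Q)$. Let $\Pi$ be the law of $(\mu,\nu)$. The square root of its cost is at most $\W_2(P,Q')+\delta\le\W_2(P,Q)+2\delta$, and $\W_2(P,Q)\le|P|+1$. The last claim is the triangle inequality.
\end{proof}

\section{Splitting of monotone families}\label{sec:split}

This section takes place in a Hilbert space. We show that suitable finite configurations force the members of a monotone family to be small on average. Write $[\ell]=\{1,\dots,\ell\}$. For functions on a finite set, $\|\cdot\|_p$ refers to the uniform probability.

\begin{definition}
A finite family $(A_i)$ of nonempty bounded sets is \emph{$\rho$-monotone over} the points $(x_i)$ if $\la x_i-x_{i'},y-y'\ra\ge-\rho$ for all $i,i'$ and all $y\in A_i$, $y'\in A_{i'}$.
\end{definition}

This property passes to closed convex hulls. If $\rho=0$ and each of $A_i,A_{i'}$ meets both closed balls $B(y,\gamma)$ and $B(y',\gamma)$, then two applications of monotonicity give
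\begin{equation}\label{eq:flat}
|\la x_i-x_{i'},y-y'\ra|\le2\gamma\|x_i-x_{i'}\|.
\end{equation}

\subsection{Splitting along Gaussian directions}

\begin{lemma}\label{lem:line}
Let $(A_\xi)_{\xi\in[\ell]^n}$ be $\rho$-monotone over the points $\sum_i\xi_ig_i$, and let $f:\R\to[-L,L]$ be nondecreasing and $1$-Lipschitz. Then for every $i$,
\[
\big\|\diam f(\la g_i,A_\xi\ra)\big\|_2\le2L\ell^{-1/2}+\rho.
\]
\end{lemma}

\begin{proof}
Fix all coordinates but $\xi_i=t$ and put $I_t=f(\la g_i,A_\xi\ra)$. For $t<t'$ we have $\sup I_t-\rho\le\inf I_{t'}$. Hence $\sum_t(\diam I_t-\rho)_+\le2L$, and so $\sum_t(\diam I_t-\rho)_+^2\le4L^2$.
\end{proof}

Let $C_*$ be the absolute constant from the next proof. We say that $g_1,\dots,g_n$ \emph{norm} a set $\Cc$ \emph{with precision} $\eps$ if for all $Y\in\Cc$
\begin{equation}\label{eq:norm}
\frac1n\sum_i|\la g_i,Y\ra|\ge\frac12\|Y\|-\eps,\qquad\Big(\frac1n\sum_i\la g_i,Y\ra^2\Big)^{1/2}\le C_*(\|Y\|+\eps).
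\end{equation}
The same vectors then norm $a\Cc$ with precision $a\eps$, for every $a>0$.

\begin{lemma}\label{lem:gauss}
Let $\Cc$ be a convex set containing $0$, all of whose points lie within distance $\eps$ of a finite-dimensional subspace $F\ne\{0\}$. Let $\Gamma$ be a standard Gaussian vector in $F$, and put
\[
T=\{y\in\operatorname{pr}_F\Cc:\|y\|\le\eps\},\qquad w=\E\sup_{y\in T}|\la\Gamma,y\ra|.
\]
For every positive integer $n\ge(64w/\eps)^2$ there are $g_1,\dots,g_n\in F$ which norm $\Cc$ with precision $\eps$ and satisfy $\sum_i\|g_i\|^2\le4n\dim F$. In particular $n=64^2\dim F$ is admissible.
\end{lemma}

\begin{proof}
Take independent copies $g_i$ of $\Gamma$. By \cite[Lemma 2.1]{PlVe} and Chevet's inequality \cite[Theorem 8.7.1]{Ve}, with an absolute constant $C$,
\[
\E\sup_{y\in T}\Big|\frac1n\sum_i|\la g_i,y\ra|-\sqrt{\frac2\pi}\,\|y\|\Big|\le\frac{4w}{\sqrt n},\qquad
\E\sup_{y\in T}\Big(\frac1n\sum_i\la g_i,y\ra^2\Big)^{1/2}\le C\Big(\eps+\frac w{\sqrt n}\Big).
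\]
By Markov's inequality there is a realization for which these two suprema and $\sum_i\|g_i\|^2$ are at most four times their means. The suprema are then at most $\eps/4$ and $C_*\eps$, where $C_*=8C$.

If $y\in\operatorname{pr}_F\Cc$ and $\|y\|\ge\eps$, then $\eps y/\|y\|\in T$ by convexity. Since $\sqrt{2/\pi}-\frac14>\frac12$, it follows for every $y\in\operatorname{pr}_F\Cc$ that the first mean in \eqref{eq:norm} is at least $\frac12(\|y\|-\eps)$ and the second is at most $C_*\max(\|y\|,\eps)$. Apply this to $y=\operatorname{pr}_FY$, for which $\|Y\|-\eps\le\|y\|\le\|Y\|$. The last claim holds because $w\le\eps\sqrt{\dim F}$.
\end{proof}

\begin{lemma}\label{lem:contract}
Let $A$ be bounded and let $g_1,\dots,g_n$ norm $A-A$ with precision $\eps>0$. If subsets $(A_\xi)_{\xi\in[\ell]^n}$ of $A$ are $\rho$-monotone over the points $\sum_i\xi_ig_i$, then
\[
\|\diam A_\xi\|_2\le8C_*\ell^{-1/4}(\diam A+\eps)+2\eps+2\rho.
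\]
\end{lemma}

\begin{proof}
Fix $Y_0\in A$ and put $D=C_*(\diam A+\eps)$, $L=\ell^{1/4}D$. Let $f_i(Y)$ be $\la g_i,Y-Y_0\ra$ truncated to $[-L,L]$. Truncation changes a number $t$ by at most $t^2/L$. So the second inequality in \eqref{eq:norm} gives
\[
\frac1n\sum_i|\la g_i,Y-Y_0\ra-f_i(Y)|\le D^2/L=\ell^{-1/4}D,\qquad Y\in A.
\]
The first inequality in \eqref{eq:norm} now yields
\[
\frac12\diam A_\xi\le\eps+2\ell^{-1/4}D+\frac1n\sum_i\diam f_i(A_\xi).
\]
By Lemma~\ref{lem:line}, $\|\diam f_i(A_\xi)\|_2\le2\ell^{-1/4}D+\rho$ for each $i$, and the claim follows.
\end{proof}

\subsection{Splitting in $\R^d$ at the optimal rate}
From now on $p=1$ if $d\le2$, and $p=2$ if $d\ge3$.

\begin{lemma}\label{lem:design}
There are $b\ge2$ distinct points $x_1,\dots,x_b\in\R^d$ with $|x_2-x_1|=1$, and a constant $C$, with the following property. If subsets $(A_i)_{i\in[b]}$ of a compact convex set $A\subseteq\R^d$ are $\rho$-monotone over $(x_i)$, then
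\[
\|\diam A_i\|_p\le\tfrac12b^{-1/d}\diam A+C\big(\vol(A)^{1/d}+\rho\big).
\]
\end{lemma}

\begin{proof}
For $d=1$ this is trivial since $\diam A=\vol A$. Let $d\ge2$, so that $p\le d-1$. Rescaling the points only changes $C$, so we ignore the condition $|x_2-x_1|=1$.

\emph{Step 1: the configuration.} Call a set \emph{$c$-flat} if there is a unit vector $v$ with $|\la x-x',v\ra|\le c|x-x'|$ for any two of its points. Fix $q>d^d$ points $z_1,\dots,z_q$, no $d+1$ of which lie in an affine hyperplane. By compactness of the sphere there is $c\in(0,1)$ such that no $d+1$ of them form a $2c$-flat set. Consider the points $\sum_{i=1}^lt^iz_{\sigma_i}$, $\sigma\in[q]^l$. If two words first differ at position $i$, with letters $a\ne a'$, the corresponding points differ by $t^i(z_a-z_{a'}+O(t))$, uniformly in $l$. Fix $t>0$ so small that this vector is nonzero and its direction is within distance $c$ of the direction of $z_a-z_{a'}$.

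We obtain $b=q^l$ distinct points $x_i$. Within a $c$-flat subset, the letters that follow a given prefix index a $2c$-flat subset of $\{z_1,\dots,z_q\}$, so there are at most $d$ of them. Hence every $c$-flat subset of $\{x_1,\dots,x_b\}$ has at most $d^l$ elements.

\emph{Step 2: degenerate $A$.} Suppose that $\rho=0$ and that the $A_i$ lie in a $(d-1)$-dimensional ball of radius $1$. For $0<r\le1$ take a maximal $cr/4$-separated subset of this ball. If $r<\diam A_i\le2r$, then $A_i$ meets $B(y,cr/4)$ and $B(y',cr/4)$ for two points of this subset with $r/2\le|y-y'|\le3r$. There are at most $Cr^{1-d}$ such pairs, with $C$ independent of $l$ and $r$. By \eqref{eq:flat}, the points $x_i$ belonging to one pair form a $c$-flat set. Thus
\[
\#\{i:r<\diam A_i\le2r\}\le Cr^{1-d}d^l.
\]
Summing over the $O(l)$ dyadic values $r\in[1/b,1]$ gives
\[
\frac1b\sum_i(\diam A_i)^{d-1}\le\frac{Cl\,d^l}b+\Big(\frac2b\Big)^{d-1}\le C'l\,\big(dq^{-1/d}\big)^l\,b^{-(d-1)/d}.
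\]
Since $dq^{-1/d}<1$, we can fix $l$ such that all these families satisfy $\|\diam A_i\|_p\le\frac14b^{-1/d}$.

\emph{Step 3: compactness.} Suppose that for each $n$ the claim fails with $C=n$, for some $A^n$, $A^n_i$, $\rho_n$. We may assume that the $A_i^n$ are closed and, after scaling and translating, that $\diam A^n=1$ and $0\in A^n$. Then $\vol A^n\to0$ and $\rho_n\to0$. Pass to Hausdorff limits along a subsequence. Volume is continuous on compact convex sets, so the limit of $A^n$ lies in a hyperplane. The limiting family is $0$-monotone and has $\|\diam A_i\|_p\ge\frac12b^{-1/d}$. This contradicts Step 2.
\end{proof}

\section{Construction of the reference measure}\label{sec:constr}

Fix $m\ge1$, a function $Z_0:[m]^N\to H$ and $r>0$. We first build a measure concentrated within distance $r$ of $\law Z_0$; the measure $\Lambda$ will be a mixture of these. Constants $C$ may depend on $N,d,s,m,r$, but never on a potential or on the index $k$.

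\subsection{Digit expansions}\label{sec:scheme}
For $0\le j\le N$ let $\Omega_j=\prod_{k\ge0}D_{j,k}$, with the product of uniform measures. Here $D_{j,0}=[m]$, and the other $D_{j,k}$ are finite sets with at least two elements. The coordinates $u_{j,k}$ of $u_j\in\Omega_j$ are its \emph{digits}. Let $\Hc_{j,k}\subseteq\Hc_j$ consist of the functions which depend only on digits of index at most $k$, with $\Hc_{0,k}=H$. The union of these spaces is dense. So we can fix unit vectors $v_{j,k}\in\Hc_{j,k}$, $k\ge1$, with $\|v_{j,k}\|_\infty\le k$, such that every unit vector of $\Hc_j$ is the limit of a subsequence.

The construction uses numbers $1\ge\rho_k\searrow0$ and maps $V_{j,k}:D_{j,k}\to\Hc_{j,k}$, $k\ge1$, subject to one condition:
\begin{itemize}
\item[(R)] There are involutions $\iota_{j,k}$ of $D_{j,k}$, each moving at least a fixed positive proportion of the elements, such that $V_{j,k}(\iota_{j,k}\xi)-V_{j,k}(\xi)=\pm v_{j,k}$ whenever $\iota_{j,k}\xi\ne\xi$.
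\end{itemize}
These data are specified in Sections~\ref{sec:log} and~\ref{sec:holder}. Since $\Hc_j$ involves only $\Omega_0,\dots,\Omega_{j-1}$, they can be chosen for $j=0,1,\dots,N$ in turn.

Let $M_k\ge1$ be the least upper bound of $1$ and all $\|V_{j,i}(\xi)\|_\infty$ with $j\le N$, $i\le k$. Put
\[
\tau_k=\frac{\rho_k}{16M_k},\qquad a_{j,k}=\frac r2\,\tau_k^{\,j}\prod_{1\le i<k}\tau_i^{N+1},\qquad\eta_{j,k}=8\tau_ka_{j,k}.
\]
Define $X\in\Hc_{N+1}$ by the uniformly convergent series
\[
X(u_N,\dots,u_0)=Z_0(u_{N-1,0},\dots,u_{0,0})+\sum_{k\ge1}\sum_{j=0}^N\frac{a_{j,k}}{M_k}V_{j,k}(u_{j,k})(u_{j-1},\dots,u_0).
\]
Order the terms first by $k$ and then by $j$, and let $X_{j,k}$ be the partial sum up to and including the term $(j,k)$. The amplitude that follows $a_{j,k}$ is $\tau_ka_{j,k}$. Hence
\begin{equation}\label{eq:tail}
\|X-Z_0\|_\infty\le r,\qquad\|X-X_{j,k}\|_\infty\le\tfrac14\eta_{j,k},\qquad\|X_{j,k+1}-X_{j,k}\|_\infty\le\tfrac14\eta_{j,k}.
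\end{equation}
We write $u_{\ge j}=(u_N,\dots,u_j)$, so that $X(u_{\ge j})\in\Hc_j$. The terms preceding $(j,k)$ depend on $u_j$ only through its digits of index less than $k$. So if $u_{\ge j}$ and $u'_{\ge j}$ differ only in the digit $u_{j,k}$, then
\begin{equation}\label{eq:sibling}
X_{j,k}(u_{\ge j})-X_{j,k}(u'_{\ge j})=\frac{a_{j,k}}{M_k}\big(V_{j,k}(u_{j,k})-V_{j,k}(u'_{j,k})\big).
\end{equation}

For a $K$-potential $\psi$ on $\X_j$ and $k\ge1$ set
\[
S^\psi_{j,k}(u_{\ge j}):=S^\psi_{\eta_{j,k}}\big(X_{j,k}(u_{\ge j})\big),
\]
and let $S^\psi_{j,0}$ be the set of all $K$-valued elements of $\Hc_j$. The set $S^\psi_{j,k}$ depends only on digits of index at most $k$. The sets obtained by varying $u_{j,k}$ alone are called \emph{siblings}.

\begin{lemma}\label{lem:tree}
For $k\ge1$ the following hold.
\begin{enumerate}
\item $S^\psi_{\eta_{j,k}/2}(X(u_{\ge j}))\subseteq S^\psi_{j,k}(u_{\ge j})\subseteq S^\psi_{j,k-1}(u_{\ge j})$.
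\item Siblings are $\rho_k$-monotone over the points $(V_{j,k}(\xi))_{\xi\in D_{j,k}}$.
\item If $j\ge1$ and $Y\in S^\psi_{j,k}(u_{\ge j})$, there is a $K$-potential $\psi'$ with $Y(u_{j-1})\in S^{\psi'}_{j-1,k}(u_{\ge j},u_{j-1})$ for all $u_{j-1}$ outside a set of measure at most $\rho_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Claim (1) follows from Lemma~\ref{lem:S}(2), \eqref{eq:tail} and $\eta_{j,k+1}\le\eta_{j,k}/2$. Claim (2) follows from Lemma~\ref{lem:S}(1) and \eqref{eq:sibling}, because $2\eta_{j,k}M_k/a_{j,k}=\rho_k$.

In (3), Lemma~\ref{lem:S}(2) and \eqref{eq:tail} give $\overline G_\psi(X(u_{\ge j}),Y)\le\frac32\eta_{j,k}=\frac32\tau_k\eta_{j-1,k}$. Take $\psi'$ from Lemma~\ref{lem:S}(3). By Markov's inequality, $\overline G_{\psi'}(X(u_{\ge j-1}),Y(u_{j-1}))\le\eta_{j-1,k}/2$ outside a set of measure at most $3\tau_k\le\rho_k$. Now apply (1).
\end{proof}

The quantity to be estimated is
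\[
\Delta_{j,k}:=\sup_{\psi,\,u_N,\dots,u_{j+1}}\big\|\diam S^\psi_{j,k}\big\|_{L_2(\Omega_j)}\le2.
\]
Indeed, let $\eta<\eta_{N,k}/2$. By \eqref{eq:MCsup} and Lemma~\ref{lem:tree}(1), each element of $\partial^\psi_\eta(\law(X(u_N)))$ is the adapted law of an element of $S^\psi_{N,k}(u_N)$. Since $\law$ is $1$-Lipschitz,
\begin{equation}\label{eq:theta}
\vartheta_{\law X}(\eta)\le\Delta_{N,k}\qquad\text{for }\eta<\eta_{N,k}/2.
\end{equation}

Let $E_{0,k}=\R^d$ in (F), and let $E_{0,k}$ be the span of the first $2^k$ coordinate vectors in (E). Let $E_{j,k}$ consist of the $E_{0,k}$-valued elements of $\Hc_{j,k}$, and put $e_{j,k}=\dim E_{j,k}$. As the digits are uniform,
\begin{equation}\label{eq:dim}
e_{j+1,k}=e_{j,k}\prod_{i=0}^k|D_{j,i}|,\qquad\|g\|_\infty\le\sqrt{e_{j,k}}\,\|g\|\quad\text{for }g\in E_{j,k}.
\end{equation}
Let $R_{j,k}$ be the supremum of $\dist(Y,E_{j,k})$ over all $Y\in S^\psi_{j,k}(u_{\ge j})$, all $\psi$ and all $u_{\ge j}$. Then
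\begin{equation}\label{eq:R}
R_{j,k}\le\Delta_{j-1,k}+R_{j-1,k}+2\sqrt{\rho_k},\qquad j\ge1.
\end{equation}
To see this, take $\psi'$ from Lemma~\ref{lem:tree}(3) and select $Y'(u_{j-1})\in S^{\psi'}_{j-1,k}(u_{\ge j},u_{j-1})$ as a function of the digits of index at most $k$. Then $\|Y-Y'\|\le\Delta_{j-1,k}+2\sqrt{\rho_k}$, and projecting the values of $Y'$ onto $E_{j-1,k}$ gives an element of $E_{j,k}$.

\subsection{Transport regularity}
The first part of the next proof uses Zaj\'{\i}\v{c}ek's covering of the multiplicity set of a monotone operator \cite{Za}. The second part is the argument of \cite[Theorem 8.1]{BPS}.

\begin{proposition}\label{prop:TR}
Assume \textup{(R)}. For $0\le j\le N$ and any fixed $u_N,\dots,u_{j+1}$, the adapted law of the slice $Z=X(u_N,\dots,u_{j+1},\cdot)\in\Hc_{j+1}$ has property \textup{(U)}. In particular $\law X$ is transport regular of all orders.
\end{proposition}

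\begin{proof}
Let $\psi$ be any potential on $\X_j$. We first show that
\begin{equation}\label{eq:single}
\#S^\psi_0(Z(u))\le1\quad\text{for }\lambda_j\text{-a.e. }u.
\end{equation}
If $\#S_0^\psi(z)>1$, there are $y\ne y'$ in a fixed countable dense set such that $S_0^\psi(z)$ meets the balls of radius $\|y-y'\|/8$ around $y$ and $y'$. Fix $y,y'$, let $A$ be the closure of the set of these $z$, and put $v=(y-y')/\|y-y'\|$. By Lemma~\ref{lem:S}(1) and \eqref{eq:flat},
\begin{equation}\label{eq:cone}
|\la z-z',v\ra|\le\tfrac14\|z-z'\|,\qquad z,z'\in A.
\end{equation}
Suppose that $U=Z^{-1}(A)$ has positive measure, and let $\iota_k$ act on $\Omega_j$ by applying $\iota_{j,k}$ to the $k$-th digit. This map preserves $\lambda_j$. Approximating $U$ by sets that depend on finitely many digits, we see that for all large $k$ there is $u\in U$ with $\iota_ku\in U$ and $\iota_ku\ne u$. By (R), \eqref{eq:tail} and \eqref{eq:sibling}, the vector $\frac{M_k}{a_{j,k}}(Z(\iota_ku)-Z(u))$ is within distance $\rho_k$ of $\pm v_{j,k}$. Along a subsequence with $v_{j,k}\to v$, this contradicts \eqref{eq:cone}. So \eqref{eq:single} holds.

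We now show by induction on $j$ that $\law Z$ has (U) and that the supremum in \eqref{eq:MCsup} is attained at $Z$ for every target. We may use attainment at every $Z(u)$: for $j=0$ it is trivial, and otherwise it is the induction hypothesis. It shows that each $\nu\in\partial^\psi_0(\law(Z(u)))$ is the adapted law of an element of $S_0^\psi(Z(u))$. Thus \eqref{eq:single} gives (U).

If $\psi$ is optimal for $(\law Z,Q)$, then $S_0^\psi(Z(u))$ is a.e.\ a singleton $\{Y(u)\}$, with $\law(Y(u))=T_Q(\law(Z(u)))$. The map $Y$ is measurable because $\{\overline G_\psi=0\}$ is closed. It satisfies $\law Y=Q$ and $\la Z,Y\ra=\MC(\law Z,Q)$, which completes the induction.
\end{proof}

\subsection{The logarithmic cases}\label{sec:log}
Here we assume (E) with $N\ge1$, or (F) with $N\ge2$. With $b$ from Lemma~\ref{lem:design}, put
\[
\eps_k=2^{-sk},\quad\rho_k=\eps_k^2\quad\text{in (E)};\qquad\qquad\eps_k=b^{-k/(2d)},\quad\rho_k=b^{-2k}\quad\text{in (F)}.
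\]
In both cases $\rho_k\le\eps_k^2$. Fix an integer $\ell\ge2$ with $8C_*\ell^{-1/4}\le\eps_1/2$. Let $\theta_k=\eps_k^{-1/s}$ in (E). In (F) let $\theta_k=\eps_k^{-d}$ if $d\ne2$, and $\theta_k=k^3\eps_k^{-2}$ if $d=2$.

\emph{Level $0$ in \textup{(F)}.} Take $D_{0,k}=[b]$ and $V_{0,k}(i)=O_kx_i$. Here the $x_i$ come from Lemma~\ref{lem:design}, and $O_k$ is orthogonal with $O_k(x_2-x_1)=v_{0,k}$. Exchanging the digits $1$ and $2$ gives (R).

\emph{All other levels.} We choose $g_1,\dots,g_n\in E_{j,k}$, $n=n_{j,k}$, as described below, and set
\begin{equation}\label{eq:V}
D_{j,k}=[\ell]^n\times\{0,1\},\qquad V_{j,k}(\xi,\beta)=\sum_i\xi_ig_i+\beta v_{j,k}.
\end{equation}
Flipping $\beta$ gives (R). The $g_i$ are provided by Lemma~\ref{lem:gauss} and norm a symmetric convex set $\Cc_{j,k}$ with precision $\eps_k$. Except at level $1$ in (F), we take
\[
\Cc_{j,k}=\{Y\in\Hc_j:\dist(Y,E_{j,k})\le\eps_k\},\qquad n_{j,k}=64^2e_{j,k}.
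\]
At level $1$ in (F), let $\E_i$ denote conditional expectation given the digits of index at most $i$, and take
\[
\Cc_{1,k}=\big\{Y\in\Hc_1:\|Y\|_\infty\le\tfrac12,\ \|Y-\E_iY\|_{L_p}\le b^{-i/d}\text{ for }1\le i\le k\big\}.
\]

\begin{lemma}\label{lem:width}
In \textup{(F)}, Lemma~\ref{lem:gauss} applies to $\Cc_{1,k}$ with $\eps=\eps_k$, a subspace $F\subseteq E_{1,k}$ and $n_{1,k}\le C\theta_k$.
\end{lemma}

\begin{proof}
Let $h=\lceil k/2\rceil$, so that $b^{-h/d}\le\eps_k$ and $e_{1,h}=dmb^h\le C\eps_k^{-d}$. If $d\ge3$, then $p=2$ and we can take $F=E_{1,h}$.

Let $d\le2$ and $F=E_{1,k}$. For $Y\in\Cc_{1,k}$ we have $\|Y-\E_kY\|^2\le\|Y-\E_kY\|_{L_1}\le\eps_k^2$, so it remains to bound $w$. Write $y\in T$ as $\E_hy+\sum_{h<i\le k}y_i$, where $y_i=\E_iy-\E_{i-1}y$. Then $\|y_i\|\le\eps_k$ and $\|y_i\|_{L_1}\le Cb^{-i/d}$. The part $\E_hy$ contributes at most $C\eps_kb^{h/2}$ to $w$.

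On each of the $mb^i$ cells determined by the digits of index at most $i$, the function $\gamma_i=(mb^i)^{-1/2}\E_i\Gamma$ equals a standard Gaussian vector of $\R^d$. For $t>0$,
\[
|\la\Gamma,y_i\ra|\le(mb^i)^{1/2}\big(t\|y_i\|_{L_1}+\eps_k\|\gamma_i\mathbf 1_{|\gamma_i|>t}\|\big),\qquad\E\|\gamma_i\mathbf 1_{|\gamma_i|>t}\|\le Ce^{-t^2/8}.
\]
Choosing $t^2=8(i-h)\log b$ and summing over $i$, we get
\[
w\le C\eps_kb^{h/2}+C\sum_{h<i\le k}\sqrt{i-h}\;b^{i(1/2-1/d)}.
\]
For $d=1$ the sum is at most $Cb^{-h/2}\le C\eps_kb^{h/2}$. For $d=2$ it is at most $k^{3/2}\le k^{3/2}\eps_kb^{h/2}$. In both cases $(w/\eps_k)^2\le C\theta_k$.
\end{proof}

This completes the choice of the data.

\begin{proposition}\label{prop:diam}
We have $\Delta_{j,k}+R_{j,k}\le C\eps_k$ for $0\le j\le N$ and $k\ge1$.
\end{proposition}

\begin{proof}
\emph{Level $0$ in \textup{(F)}.} Fix $\psi$ and $u_N,\dots,u_1$, and let $A_k(u_0)\subseteq K$ be the closed convex hull of $S^\psi_{0,k}$. By Lemma~\ref{lem:tree}(2), the intersection of two siblings lies in a slab of width $C\rho_k$. So the volumes of the $b$ siblings sum to at most $\vol A_{k-1}+C\rho_k$. Integrating over $u_0$,
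\[
\int\vol A_k\,d\lambda_0\le\frac1b\int\vol A_{k-1}\,d\lambda_0+Cb^{-2k},\qquad\text{whence}\qquad\int\vol A_k\,d\lambda_0\le Cb^{-k}.
\]
As $p\le d$, Jensen's inequality gives $\|\vol(A_k)^{1/d}\|_{L_p}\le Cb^{-k/d}$. Lemma~\ref{lem:design}, applied with the earlier digits fixed, then yields
\[
\|\diam A_k\|_{L_p}\le\tfrac12b^{-1/d}\|\diam A_{k-1}\|_{L_p}+Cb^{-k/d}.
\]
Therefore
\begin{equation}\label{eq:inner}
\|\diam S^\psi_{0,k}\|_{L_p(\Omega_0)}\le Cb^{-k/d}=C\eps_k^2.
\end{equation}
Diameters are at most $2$, so $\Delta_{0,k}\le C\eps_k$. Moreover $R_{0,k}=0$.

\emph{All other levels.} We use induction on $j$. In (E) we have $R_{0,k}\le\eps_k$ by the definition of $K$. For $j\ge1$, in either setting, \eqref{eq:R} and the induction hypothesis give $R_{j,k}\le C\eps_k$. We claim that
\begin{equation}\label{eq:inC}
S^\psi_{j,k}(u_{\ge j})\subseteq C\,\Cc_{j,k}.
\end{equation}
Except at level $1$ in (F), this restates the bound on $R_{j,k}$. In the remaining case let $Y\in S^\psi_{1,k}$ and $1\le i\le k$. Then $Y\in S^\psi_{1,i}$. As in the proof of \eqref{eq:R}, Lemma~\ref{lem:tree}(3) and \eqref{eq:inner} provide $Y'\in E_{1,i}$ with
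\[
\|Y-Y'\|_{L_p}\le Cb^{-i/d}+2\rho_i^{1/p}\le Cb^{-i/d}.
\]
Since $\|Y-\E_iY\|_{L_p}\le2\|Y-Y'\|_{L_p}$ and $\|Y\|_\infty\le1$, we obtain \eqref{eq:inC}.

Let $A$ be the union of a family of siblings. Then $A\subseteq S^\psi_{j,k-1}$, and by \eqref{eq:inC} the $g_i$ norm $A-A$ with precision $C\eps_k$. Apply Lemma~\ref{lem:contract} for each value of $\beta$ and take the $L_2$-norm over the earlier digits. By the choice of $\ell$,
\[
\Delta_{j,k}\le\tfrac12\eps_1\Delta_{j,k-1}+C\eps_k.
\]
Since $\eps_k=\eps_1^k$, it follows that $\Delta_{j,k}\le C\eps_k$.
\end{proof}

\begin{proposition}\label{prop:log}
We have $\vartheta_{\law X}(\eta)\le C\omega(\eta)$ for small $\eta>0$.
\end{proposition}

\begin{proof}
In all cases $n_{j,k}\le Ce_{j,k}$ and $e_{N,k}\ge2^k$. By \eqref{eq:dim} and the bound on $\sum\|g_i\|^2$, the maps \eqref{eq:V} have supremum norm at most $2\ell n_{j,k}e_{j,k}+k$. Thus $M_k\le Ce_{N,k}^2$. As $\eta_{N,k}=4r\prod_{i=1}^k\tau_i^{N+1}$, we get
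\[
\log\frac1{\eta_{N,k}}\le C\sum_{i=1}^k\log e_{N,i}.
\]
At the levels given by \eqref{eq:V} we have $\log e_{j+1,k}\le\log e_{j,k}+C\sum_{i=1}^kn_{j,i}$. The first such level is $j_0=0$ in (E) and $j_0=1$ in (F). There $n_{j_0,k}\le C\theta_k$, and $\theta_k$ grows geometrically, so $\log e_{j_0+1,k}\le C\theta_k$. Write $\exp^{(n)}$ for the $n$-fold iterated exponential. Induction gives $e_{j,k}\le\exp^{(j-j_0)}(C\theta_k)$ for $j>j_0$, and then
\[
2/\eta_{N,k}\le\exp^{(N-j_0)}(C\theta_k).
\]
Given small $\eta$, let $k$ be maximal with $\eta<\eta_{N,k}/2$. Then $L_{N-j_0}(\eta)\le C\theta_{k+1}\le C\theta_k$. By the definition of $\theta_k$, and since $k$ is a constant multiple of $\log(1/\eps_k)$, this implies $\eps_k\le C\omega(\eta)$. We conclude by \eqref{eq:theta} and Proposition~\ref{prop:diam}.
\end{proof}

\subsection{The H\"older case}\label{sec:holder}
Now assume (F) and $N=1$. Put $\eps_k=2^{-2^k}$. For $j=0,1$ use \eqref{eq:V} with an orthonormal basis $(g_i)$ of $E_{j,k}$ and with $\ell=e_{j,k}\eps_k^{-2}$. Let $\rho_k=\eps_k^2/e_{1,k}$. Condition (R) holds as before.

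\begin{proposition}\label{prop:holder}
We have $\vartheta_{\law X}(\eta)\le C\eta^{1/(178d)}$ for small $\eta>0$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:line} with $L=1$ in each basis direction. The diameter of the projection of $S^\psi_{j,k}$ onto $E_{j,k}$ then has $L_2(\Omega_j)$-norm at most $\sqrt{e_{j,k}}(2\ell^{-1/2}+\rho_k)\le3\eps_k$. Hence $\Delta_{j,k}\le3\eps_k+2R_{j,k}$. With $R_{0,k}=0$ and \eqref{eq:R} we find $\Delta_{1,k}\le13\eps_k$.

Since $\prod_{i=1}^k\eps_i^{-1}\le\eps_k^{-2}$, we have
\[
e_{1,k}=dm\prod_{i=1}^k2(d\eps_i^{-2})^d\le C\eps_k^{-5d},\qquad M_k\le Ce_{1,k}^{5/2}\eps_k^{-2}.
\]
So $\tau_k^{-1}\le C\eps_k^{-22d}$ and $\eta_{1,k}^{-1}\le C\eps_k^{-89d}$. If $k$ is maximal with $\eta<\eta_{1,k}/2$, then $\eta^{-1}\le C\eps_{k+1}^{-89d}=C\eps_k^{-178d}$. Now use \eqref{eq:theta}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
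Finitely supported measures with rational weights are dense at each level. Hence the points $\law Z_0$, for $Z_0:[m]^N\to H$ and $m\ge1$, are dense in $\X_N$. Let $(Z_0^i,r_i)$ enumerate the pairs formed from a countable family of such functions with dense laws and the radii $1,\frac12,\frac13,\dots$. Let $\Lambda_i$ be the corresponding measures $\law X$. By \eqref{eq:tail}, $\Lambda_i$ is concentrated within distance $r_i$ of $\law Z_0^i$.

Put $\tilde\omega=\omega$ in the logarithmic cases and $\tilde\omega(\eta)=\eta^{1/(178d)}$ in the H\"older case. Fix $\eta_0>0$ such that $\tilde\omega$ is continuous and positive on $(0,\eta_0]$. By Propositions~\ref{prop:log} and~\ref{prop:holder}, and since $\vartheta_{\Lambda_i}\le2$, there are constants $C_i$ with $\vartheta_{\Lambda_i}\le C_i\tilde\omega$ on $(0,\eta_0]$. Choose weights $w_i>0$ with sum $1$ and $\sum_iw_i(C_i^2+|\Lambda_i|^2)<\infty$, and set
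\[
\Lambda:=\sum_iw_i\Lambda_i.
\]
Then $\Lambda$ has finite second moment and full support, and $\vartheta_\Lambda\le C\tilde\omega$ on $(0,\eta_0]$. By Proposition~\ref{prop:TR}, it has property (U) and is transport regular of all orders.

With $c_0=1/356$ we have $\tilde\omega(\sqrt\delta)+\delta^{1/4}\le C\omega(\delta)$ for small $\delta$ in all cases. Also $\omega(a\delta)=O(\omega(\delta))$ for each fixed $a>0$. So (1) and (2) follow from Lemma~\ref{lem:reduction}.
\end{proof}

\section{Optimality of the modulus}\label{sec:lower}

Fix a transport regular $P\in\Pc_2(\X_N)$. We look for two distant points of $\Pc_2^N(K)$ which have nearly the same maximal covariance with most $\mu$. A small translation of one of them then changes the optimal partition substantially.

Suppose that $y_{i,a}\in\Pc_2^{N-1}(K/2)$, for $i\in[n]$ and $a\in\{0,1\}$, have mutual distances at least $\eps$. For $\sigma\in\{0,1\}^n$ set $\nu_\sigma=\frac1n\sum_i\delta_{y_{i,\sigma_i}}$. Then
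\begin{equation}\label{eq:hamming}
\W_2^2(\nu_\sigma,\nu_{\sigma'})\ge\frac{\eps^2}n\#\{i:\sigma_i\ne\sigma_i'\}.
\end{equation}

\begin{proposition}\label{prop:lower}
There are $c,C>0$, depending only on $P$, with the following property. If the points $y_{i,a}$ are as above, $\W_2(y_{i,0},y_{i,1})\le R$ for all $i$, and
\[
CR/\sqrt n\le\delta\le\min(\eps,1),
\]
then there are two-point measures $Q^\pm$ on $\Pc_2^N(K)$ with
\[
\W_2(Q^+,Q^-)\le\delta,\qquad\|\W_2(T_{Q^+},T_{Q^-})\|_{L_2(P)}\ge c\eps.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: two points which $P$ can hardly distinguish.} Fix $\mu\in\X_N$ and put $F(\sigma)=\MC(\mu,\nu_\sigma)$. Let $\sigma^i$ be $\sigma$ with the $i$-th entry flipped. An optimal coupling of $\mu$ and $\nu_\sigma$ decomposes $\mu$ as $\frac1n\sum_i\mu_i$, where $\mu_i$ is sent to $y_{i,\sigma_i}$. Using the same decomposition for $\nu_{\sigma^i}$, we get from Lemma~\ref{lem:lift} that
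\[
F(\sigma)-F(\sigma^i)\le\frac Rn\int|x|\,d\mu_i(x).
\]
For uniformly distributed $\sigma$, the Efron--Stein inequality gives
\[
\Var F\le\frac12\E\sum_i\big(F(\sigma)-F(\sigma^i)\big)_+^2\le\frac{R^2|\mu|^2}{2n}.
\]
The complementary word $\bar\sigma$ is uniform as well, so $\E(F(\sigma)-F(\bar\sigma))^2\le4\Var F$. Integrate over $\mu$. By \eqref{eq:hamming}, there is $\sigma$ such that $\nu=\nu_\sigma$ and $\nu'=\nu_{\bar\sigma}$ satisfy
\[
\W_2(\nu,\nu')\ge\eps,\qquad\|f\|_{L_2(P)}\le\sqrt2\,|P|R/\sqrt n,\qquad\text{where }f:=\MC(\cdot,\nu)-\MC(\cdot,\nu').
\]

\emph{Step 2: translation.} Let $e\in K$ be the first coordinate vector, viewed as a constant element of $\Hc_N$. Put $h=\MC(\cdot,\law e)$, so that $h(\law Z)=\la Z,e\ra$. If $h$ were $P$-a.s.\ constant, every coupling of $P$ and $\frac12(\delta_{\law e}+\delta_{\law(-e)})$ would be optimal, contrary to transport regularity. Hence there is a function $0\le\chi\le1$ with
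\[
\int\chi\,dP=\frac12,\qquad\kappa:=\int(\chi-\tfrac12)h\,dP>0.
\]
For instance, take $\chi=\frac12(1+\mathbf 1_B-P(B))$ with $B=\{h>\int h\,dP\}$.

Let $t=\delta/2$, and take $C$ so large that the hypothesis implies $\|f\|_{L_2(P)}\le\kappa t$. Write $\nu=\law Y$ and set
\[
\nu^\pm=\law(Y\pm te)\in\Pc_2^N(K),\qquad Q^\pm=\tfrac12(\delta_{\nu^\pm}+\delta_{\nu'}).
\]
Then $\W_2(Q^+,Q^-)\le\delta$ and $\W_2(\nu^\pm,\nu')\ge\eps/2$. By \eqref{eq:MCsup}, $\MC(\cdot,\nu^\pm)=\MC(\cdot,\nu)\pm th$. Let $A^\pm=\{T_{Q^\pm}=\nu^\pm\}$. Comparing with the couplings that send $\chi P$ to $\nu^+$ and $(1-\chi)P$ to $\nu^-$, respectively, we obtain
\[
\int_{A^+}(f+th)\,dP\ge\int\chi(f+th)\,dP,\qquad\int_{A^-}(f-th)\,dP\ge\int(1-\chi)(f-th)\,dP.
\]
Adding these inequalities gives
\[
t\int(\mathbf 1_{A^+}-\mathbf 1_{A^-})h\,dP\ge2\kappa t-\|f\|_{L_1(P)}\ge\kappa t.
\]
By Cauchy--Schwarz, $P(A^+\triangle A^-)\ge\kappa^2/\|h\|_{L_2(P)}^2$. On this set $\W_2(T_{Q^+},T_{Q^-})\ge\eps/2$.
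\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
For small $\eps$, the set $K/2$ has an $\eps$-separated subset with at least $c\eps^{-d}$ points in (F). In (E) it has one with at least $\exp(c\eps^{-1/s})$ points, because it contains an $n$-dimensional ball of radius $n^{-s}/2$ for every $n$.

By the Gilbert--Varshamov bound, $\{0,1\}^n$ contains at least $e^{n/8}$ words with mutual Hamming distances at least $n/4$. The estimate \eqref{eq:hamming} holds at every level. It shows that an $\eps$-separated set of $2n$ points yields an $\eps/2$-separated set of at least $e^{n/8}$ points on the next level. So for small $\eps$ we find points $y_{i,a}\in\Pc_2^{N-1}(K/2)$ as above with
\[
n\ge\exp^{(N-1)}(c\eps^{-d})\quad\text{in (F)},\qquad n\ge\exp^{(N)}(c\eps^{-1/s})\quad\text{in (E)}.
\]

In the logarithmic cases take $R=1$, and let $\eps$ be a small constant multiple of $L_{N-1}(\delta)^{-1/d}$ or $L_N(\delta)^{-s}$, respectively. For small $\delta$ we then have $n\ge\delta^{-3}$ and $\delta\le\eps$, so Proposition~\ref{prop:lower} applies.

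In (F) with $N=1$, choose the pairs $y_{i,0},y_{i,1}$ as neighbours in a grid of mesh $\eps$. Then $R=\eps$ and $R/\sqrt n\le C\eps^{1+d/2}$. So Proposition~\ref{prop:lower} applies with $\eps$ a small constant multiple of $\delta^{2/(d+2)}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dense}]
If a probability $P$ satisfies $P\le a\Lambda$ for some constant $a$, then $P$ has property (U) and $\vartheta_P\le\sqrt a\,\vartheta_\Lambda$. So Lemma~\ref{lem:reduction} gives (1) and (2) for $P$. These measures are dense because $\Lambda$ has full support. The second claim combines Theorems~\ref{thm:main} and~\ref{thm:lower}.
\end{proof}

\begin{remark}\label{rem:ball}
Proposition~\ref{prop:lower} does not use compactness of $K$. If $K$ is the unit ball of $\ell_2$, it applies with a fixed $\eps$ and arbitrarily large $n$. In that case no transport regular measure satisfies assertion (2) of Theorem~\ref{thm:main} with any modulus that tends to zero.
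\end{remark}

\end{document}
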